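\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Regularity of the joint densities for the stochastic heat equation with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a semilinear heat equation with multiplicative space-time white noise whose coefficient may vanish on an arbitrary set. We give a necessary and sufficient condition for the values of the solution at any finite set of space-time points to have a smooth joint density. On a bounded interval, the same condition gives a smooth density for every finite-dimensional projection of the solution at a fixed time. The main step is to prove that the Karlin--McGregor determinants of the linearized equation have negative moments of all orders.
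\end{abstract}

\section{Introduction}

Let $u$ be the solution on $[0,T]\times\cO$ of
\begin{equation}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+b(t,x,u)+\sigma(t,x,u)\frac{\partial^2W}{\partial t\partial x},\qquad u(0,\cdot)=u_0, \label{spde}
\end{equation}
where $W$ is a space-time white noise. We treat three cases: (D) $\cO=(0,1)$ with Dirichlet conditions, (N) $\cO=[0,1]$ with Neumann conditions, and (R) $\cO=\mathbb{R}$. We always assume the first of the following hypotheses.
\begin{description}
\item[(H1)] $u_0,b,\sigma$ are Borel functions, $u_0$, $b(\cdot,\cdot,0)$ and $\sigma(\cdot,\cdot,0)$ are bounded, and $b,\sigma$ are Lipschitz in $u$, uniformly in $(t,x)$.
\item[(H2)] In addition, $b$ and $\sigma$ are $C^\infty$ in $u$, and each of their $u$-derivatives of positive order is bounded.
\end{description}

The law at a single point is well understood. In case (D), suppose that $\sigma(0,y_0,u_0(y_0))\neq0$ for one $y_0$. Then $u(t,x)$ has a density by Pardoux and Zhang \cite{PZ}, and Mueller and Nualart \cite{MN} showed that it is smooth when $b,\sigma$ are smooth and $u_0$ is H\"older continuous. In case (R) with $b=0$, Chen, Hu and Nualart \cite{CHN} found a necessary and sufficient condition.

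For several points, the results we know of require much more. Bally and Pardoux \cite{BP} proved in case (N) that $(u(t,x_1),\dots,u(t,x_d))$ has a smooth density on the open set $\{\sigma\ne0\}^d$. Theorem 1.2 of \cite{CHN} gives a smooth density on all of $\mathbb{R}^d$, provided that the initial datum is nonnegative and
\[
|\sigma(t,x,z)|\ge c\exp\big\{-\beta\,|\log(|z|\wedge1)|^{\gamma}\big\}\quad\mbox{for all }(t,x,z),
\]
with $\gamma<3/2$. Thus $\sigma$ may vanish only at $z=0$. In both results the points have a common time, and one uses the noise close to each of them.

The purpose of this paper is to remove these restrictions. Let $\bar u$ solve (\ref{spde}) with $\sigma$ replaced by $0$, and consider the condition
\begin{equation}
\int_0^t\int_\cO\sigma(s,y,\bar u(s,y))^2\,dy\,ds>0. \tag{$C_t$}
\end{equation}
For continuous $\sigma$ and $u_0$, the hypothesis of \cite{PZ,MN} implies $(C_t)$ for every $t>0$. We prove the following.
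\begin{itemize}
\item For any distinct points $(t_i,x_i)\in(0,T]\times\cO$, the random vector $(u(t_1,x_1),\dots,u(t_d,x_d))$ has a density if and only if $(C_{\min t_i})$ holds (Theorem \ref{points}).
\item In cases (D) and (N), for any linearly independent finite signed measures $\mu_1,\dots,\mu_d$, the vector $(\int u(t,x)\mu_i(dx))_{i\le d}$ has a density if and only if $(C_t)$ holds (Theorem \ref{proj}).
\end{itemize}
Under (H2) these densities belong to the Schwartz class. For example, the noise may act only in a small space-time box far from all the points, or $\sigma$ may have compact support in $u$. Unlike \cite{CHN}, we do not treat fractional Laplacians or measure-valued initial data.

As in \cite{MN}, we reduce the problem to negative moments for a linear equation with bounded adapted coefficients. Here we need them for the determinants of its fundamental solution (Theorem \ref{neg}). For the parabolic Anderson model on the line, these determinants were studied by O'Connell and Warren \cite{OW}, and their strict positivity is due to Lun and Warren \cite{LW}; another proof is in \cite{AJRS}. Our lower bound uses Mueller's idea \cite{Mu} of propagating positivity over short time steps. It is then combined with a quantitative form of the classical variation diminishing property \cite{Ka}. Densities of projections were obtained through the adjoint equation in \cite{MP,BM,GH}, for equations driven by finitely many Brownian motions under bracket conditions. We use no brackets, but compare the adjoint equation with a parabolic equation with bounded potential, to which Angenent's theorem \cite{An} applies.

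\section{Preliminaries}

Stochastic integrals are those of Walsh \cite{Wa}, and $(\cF_t)$ is the completed filtration of $W$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|A|$ for Lebesgue measure. Constants $C,c>0$ may change from line to line and may depend on the order of a moment.

The heat kernel $G_h(x,y)$ of $\cO$ is symmetric, has the semigroup property, and has mass at most one. For $0<h\le T+1$,
\begin{equation}
G_h(x,y)+h^{1/2}|\partial_xG_h(x,y)|\le Ch^{-1/2}e^{-c(x-y)^2/h}, \label{G1}
\end{equation}
and
\begin{equation}
G_h(x,y)\ge ch^{-1/2}\quad\mbox{if }|x-y|\le3\sqrt h, \label{G2}
\end{equation}
where in case (D) we also require $x,y\in[\sqrt h,1-\sqrt h]$. For a kernel $L$, put $Lf(x)=\int L(x,y)f(y)dy$ and $\mu L(y)=\int\mu(dx)L(x,y)$. Put also $G*\Psi(t,x)=\int_s^t\int G_{t-r}(x,z)\Psi(dr,dz)$, where the initial time $s$ will be clear from the context. Equation (\ref{spde}) means $u=G_tu_0+G*b(u)+G*(\sigma(u)W)$. It has a unique solution which is bounded in every $L^p(\Omega)$.

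Let $\Delta_m=\{\bx\in\cO^m:x_1<\dots<x_m\}$ and $\det L(\bx,\by)=\det[L(x_i,y_j)]$. The kernel $L$ is \emph{totally nonnegative} if these determinants are nonnegative for all $m$ and all $\bx,\by\in\Delta_m$. By Karlin and McGregor \cite{KM}, $G_h$ has this property. The property is preserved by composition, because of the formula \cite{Ka}
\begin{equation}
\det(LL')(\bx,\by)=\int_{\Delta_m}\det L(\bx,\bz)\det L'(\bz,\by)\,d\bz. \label{CB}
\end{equation}

We use the notation of \cite{Nu} for the derivative $D$, the spaces $\mathbb{D}^{k,p}$ and $\mathbb{D}^\infty$, and the norms $\|\cdot\|_{k,p}$. The Malliavin matrix of $F=(F^1,\dots,F^d)$ is $\gamma_F=(\langle DF^i,DF^j\rangle)$. The following criteria are in \cite[Section 2.1]{Nu}.

\begin{theorem}\label{crit}
If $F^i\in\mathbb{D}^{1,2}$ and $\det\gamma_F>0$ a.s., then $F$ has a density. If $F^i\in\mathbb{D}^\infty$ and $(\det\gamma_F)^{-1}$ has all moments, then the density is in the Schwartz class and is bounded by $C(1+\|(\det\gamma_F)^{-1}\|_q+\sum_i\|F^i\|_{k,q})^q$, where $C,k,q$ depend only on $d$.
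\end{theorem}

Finally we describe the linear equation. Let $B,H$ be predictable fields bounded by a constant $K$, and set $M(dr,dz)=B(r,z)\,dr\,dz+H(r,z)W(dr,dz)$. For predictable $\Phi$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}
\Big\|\iint\Phi\,dM\Big\|_p\le C\Big(\iint\|\Phi\|_p^2\Big)^{1/2}+C\iint\|\Phi\|_p. \label{bdg}
\end{equation}
Hence, for a deterministic function $k_r(z)$,
\begin{equation}
\Big\|\iint kV\,dM\Big\|_p^2\le C\int\big(|k_r|_{L^\infty}+|k_r|_{L^1}\big)\int|k_r(z)|\,\|V(r,z)\|_p^2\,dz\,dr. \label{bdg2}
\end{equation}
The equation $V=A+G*(VM)$, started at time $s$, is solved by its Picard series, and
\begin{equation}
\|V(t,x)-A(t,x)\|_p^2\le C\int_s^t(t-r)^{-1/2}\int G_{t-r}(x,z)\|A(r,z)\|_p^2\,dz\,dr. \label{gron}
\end{equation}
Indeed, by (\ref{bdg2}) and the semigroup property, the squared norm of the $j$th term is at most $C^j(j!)^{-1/2}$ times this integral. The solution is unique among fields bounded in $L^2(\Omega)$.

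Let $\Gamma_{t,s}(x,y)$ be a jointly measurable version of the solution with $A(t,x)=G_{t-s}(x,y)$. If $f$ is $\cF_s$-measurable and bounded in every $L^p(\Omega)$, the stochastic Fubini theorem shows that $\Gamma_{t,s}f$ is the solution with $A=G_{t-s}f$.

\section{Negative moments}

Let $\rho(x)$ be $\min(x,1-x)$, $\frac12$ and $\frac12e^{-x^2}$ in cases (D), (N) and (R) respectively. For $\bx\in\Delta_m$, let $g(\bx)$ be the smallest of the numbers $\rho(x_i)$ and $x_{i+1}-x_i$.

\begin{theorem}\label{neg}
Let $m\ge1$ and $\tau>0$. There is $\kappa=\kappa(m,\tau,T)$ with the following property. If $0\le s<t\le T$ and $t-s\ge\tau$, there is a random variable $Z>0$ such that, almost surely,
\[
\det\Gamma_{t,s}(\bx,\by)\ge Z\min\{g(\bx),g(\by)\}^\kappa\quad\mbox{for all }\bx,\by\in\Delta_m,
\]
and $E[Z^{-p}]\le C(p,m,\tau,T,K)$ for all $p\ge1$.
\end{theorem}

The case $m=1$ contains the negative moment theorem of \cite{MN}. The proof needs two lemmas.

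\begin{lemma}\label{kernel}
Let $s<t$ and $h=t-s$. The kernel $\Gamma_{t,s}$ has a continuous version, and:

(i) For every $q\ge1$,
\[
P\Big(\sup_{|x|,|y|\le1/h}|\Gamma_{t,s}(x,y)-G_h(x,y)|>h^{-3/8}\,\Big|\,\cF_s\Big)\le C_qh^q.
\]

(ii) $|\Gamma_{t,s}(x,y)|\le\Lambda_{t,s}(1+|y|)e^{-c_0(x-y)^2}$, where $c_0>0$ depends only on $T$, and $\Lambda_{t,s}$ is $\cF_t$-measurable with each moment bounded uniformly for $h\ge\tau$.

(iii) If $s<r<t$, then $\Gamma_{t,s}=\Gamma_{t,r}\Gamma_{r,s}$ almost surely.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{t,s}$. Since $G_r^2\le Cr^{-1/2}G_r$, (\ref{gron}) gives
\begin{equation}
\|\Gamma(x,y)-G_h(x,y)\|_p^2\le CG_h(x,y),\qquad\|\Gamma(x,y)\|_p^2\le Ch^{-1/2}G_h(x,y). \label{mom}
\end{equation}
By (\ref{G1}), the function $k=G_r(x,\cdot)-G_r(x',\cdot)$ satisfies $|k|_{L^\infty}+|k|_{L^1}\le C|x-x'|^{1/2}r^{-3/4}$. Also $|k|\le G_r(x,\cdot)+G_r(x',\cdot)$. Using (\ref{bdg2}) and (\ref{mom}) for the first variable, and (\ref{gron}) for the second, we obtain
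\begin{multline}
\|\Gamma(x,y)-\Gamma(x',y)\|_p^2+\|\Gamma(y,x)-\Gamma(y,x')\|_p^2\\
\le C|x-x'|^{1/2}h^{-3/4}\big(G_h(x,y)+G_h(x',y)\big). \label{incr}
\end{multline}
Kolmogorov's criterion gives continuity. For $h\le1$ and $p>8$, it also shows that the supremum of $|\Gamma-G_h|$ over a square of side $h^{3/2}$ has $L^p$ norm at most $Ch^{-1/4}$. The region in (i) is covered by $Ch^{-5}$ such squares, so the event in (i) has probability at most $Ch^{p/8-5}$. All these bounds hold with the same constants under $P(\cdot\,|A)$ for $A\in\cF_s$. This proves (i).

For $h\ge\tau$, the same criterion bounds the $L^p$ norm of the supremum of $|\Gamma|$ over $[i,i+1]\times[j,j+1]$ by $Ce^{-3c_0(i-j)^2}$. Summing $p$th powers over the squares, with the weights in (ii), gives (ii). For fixed $y$, both sides of (iii) solve the linear equation started at time $r$ from $\Gamma_{r,s}(\cdot,y)$. So (iii) follows from uniqueness and continuity.
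\end{proof}

\begin{lemma}\label{tn}
For fixed $s<t$, the kernel $\Gamma_{t,s}$ is almost surely totally nonnegative.
\end{lemma}

\begin{proof}
Take $s=0$. We use a splitting scheme. Let $h=t/n$ and $r_k=kh$. Divide $\cO\cap[-n,n]$ into cells of length $\ell=1/\lceil\sqrt n\rceil$. Let $\Pi$ replace a function by its average on each cell, and by $0$ outside the cells. On a cell $I$ put $\xi_k=\ell^{-1}M([r_k,r_{k+1}]\times I)$, and put $\xi_k=0$ outside the cells. For a deterministic $f\in C_c^\infty((0,1))$, or $f\in C_c^\infty(\mathbb{R})$ in case (R), define
\[
U_0=f,\qquad U_{k+1}=G_h\big[(1+\xi_k)U_k\big].
\]
We have $\|\xi_k(z)\|_{12}\le Cn^{-1/4}$, and there are at most $Cn^{5/2}$ space-time cells. So, with probability $1-O(n^{-1/2})$, all the factors $1+\xi_k$ are positive. By (\ref{CB}), the map $f\mapsto U_n$ then has a totally nonnegative kernel.

Let $V(r,\cdot)=\Gamma_{r,0}f$ and $e_k=\sup_x\|U_k(x)-V(r_k,x)\|_2^2$. We claim that $e_n\to0$. By construction,
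\[
U_k(x)=G_{r_k}f(x)+\sum_{j<k}\int_{r_j}^{r_{j+1}}\!\!\int\Pi\big[G_{r_k-r_j}(x,\cdot)U_j\big](z)\,M(dr,dz).
\]
The field $V(r_k,x)$ satisfies the same identity, with $V(r_j,\cdot)$ in place of $U_j$, up to the remainder
\[
\int_0^{r_k}\!\!\int\big\{\Psi(r,z)-\Pi[\Psi(h\lfloor r/h\rfloor,\cdot)](z)\big\}M(dr,dz),
\]
where $\Psi(r,z)=G_{r_k-r}(x,z)V(r,z)$. We estimate this by (\ref{bdg}), noting that $\Pi$ contracts $L^1$ and $L^2$. For any $\eta>0$, the times $r>r_k-\eta$ contribute at most $C\eta^{1/4}$ in $L^2(\Omega)$. On the remaining times, $\Psi$ is continuous with values in $L^2(\Omega)$, uniformly in $k$ and $x$, and $\|\Psi(r,z)\|_2\le C_\eta e^{-cz^2}$ by (\ref{mom}). Hence the remainder tends to $0$ in $L^2(\Omega)$, uniformly in $k$ and $x$. Using (\ref{bdg}) again,
\[
e_k\le o(1)+C\sum_{j<k}h(r_k-r_j)^{-1/2}e_j,
\]
and the discrete Gronwall inequality proves the claim.

It follows that $\det[\Gamma_{t,0}f_j(x_i)]\ge0$ a.s.\ whenever $\bx\in\Delta_m$ and $f_1,\dots,f_m\ge0$ have disjoint supports ordered from left to right. Let $f_j$ tend to $\delta_{y_j}$, take $\bx,\by$ rational, and use continuity.
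\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{neg}]
We parametrize $[s,t]$ affinely by $\theta\in[0,1]$. Lemma \ref{kernel}(iii) and Lemma \ref{tn} hold almost surely for all dyadic times at once.

\emph{Step 1: bad intervals.} Call a dyadic interval $J\subset[0,1]$ \emph{bad} if the event in Lemma \ref{kernel}(i) occurs for the corresponding time interval. If $|J|=2^{-j}$, its conditional probability given the past is at most a number $\pi_j$, where $\pi_j\le C_q2^{-qj}$ for all $q$. By the Borel--Cantelli lemma there are finitely many bad intervals. Let $N$ be the number of dyadic intervals which contain a bad one.

The minimal bad intervals do not overlap, and one of length $2^{-j}$ lies in $j+1$ dyadic intervals. Therefore
\[
e^{pN}\le\sum_{\mathcal J}\prod_{J\in\mathcal J}e^{p(j(J)+1)}\one_{\{J\ \mathrm{is\ bad}\}},
\]
where $|J|=2^{-j(J)}$ and $\mathcal J$ runs over the finite nonoverlapping families, including the empty one. Conditioning successively, we get for every $p$
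\begin{equation}
E[e^{pN}]\le\prod_{j\ge0}\big(1+e^{p(j+1)}\pi_j\big)^{2^j}<\infty. \label{expN}
\end{equation}
The rest of the proof is pathwise, with constants depending only on $m,\tau,T$.

\emph{Step 2: a path from $\by$ to $\bx$.} Let $\delta=\min\{g(\bx),g(\by)\}\le\frac12$ and $L=1+\max_i\max(|x_i|,|y_i|)$. In all three cases $L^2\le C\log(1/\delta)$. Put
\[
\bar\theta=2\min(\theta,1-\theta),\qquad w(\theta)=\max(\delta,\bar\theta^{1/2}),\qquad\chi(\theta)=\bar\theta/w(\theta).
\]
Then $0\le\chi\le1$, $\max(\delta,\chi)=w$ and $|\chi'|\le2/w$. With $\mathbf p(\theta)=(1-\theta)\by+\theta\bx$ and $a_i=i/(m+1)$, define
\[
\bz=(1-\chi)\mathbf p+\chi\mathbf a\ \mbox{ in cases (D), (N)},\qquad\bz=\mathbf p+\chi\mathbf a\ \mbox{ in case (R)}.
\]
This path joins $\by$ to $\bx$, and satisfies $|z_i|\le L$ and $|z_i'|\le C(L+1/w)$. The spacings $z_{i+1}-z_i$, and in case (D) the distances to the boundary, are at least $(1-\chi)\delta+\chi/(m+1)\ge w/(m+1)$.

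\emph{Step 3: a partition.} Let $\eta>0$ be a small constant, fixed in Step 4. Call a dyadic interval $J$ \emph{short} if $|J|\le\eta^2\min(L^{-2},\inf_Jw^2)$. At most $2L^2/\eta^2$ intervals have $|J|>\eta^2L^{-2}$. If $|J|>\eta^2\inf_Jw^2$, then $|J|>\eta^2\delta^2$ and $J$ is within $|J|/\eta^2$ of $\{0,1\}$. So at most $C\log(1/\delta)$ intervals are not short.

Call $J$ \emph{admissible} if it is short and contains no bad interval. Dyadic subintervals of an admissible interval are admissible. Hence the maximal admissible intervals $J_k=[\theta_{k-1},\theta_k]$, $1\le k\le n$, partition $[0,1]$. They are the leaves of a binary tree whose inner vertices are the nonadmissible intervals, so
\[
n\le1+N+C\log(1/\delta).
\]
Let $h_k=|J_k|(t-s)$. A depth-first traversal of the tree visits the leaves in order and makes $2n-2$ downward steps. Thus
\begin{equation}
\prod_{k=1}^{n-1}\min(1,h_{k+1}/h_k)\ge2^{-2n}. \label{tree}
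\end{equation}

\emph{Step 4: chaining.} Put $Q_0=\{\by\}$ and $Q_n=\{\bx\}$. For $0<k<n$, let $Q_k$ be the set of $\boldsymbol\zeta\in\cO^m$ with $|\zeta_i-z_i(\theta_k)|\le\min(h_k,h_{k+1})^{1/2}$ for all $i$. Its volume is at least $\min(h_k,h_{k+1})^{m/2}$.

Since $J_k$ is short, each $z_i$ moves by at most $C\eta|J_k|^{1/2}\le\sqrt{h_k}$ on $J_k$, if $\eta$ is small. Let $\boldsymbol\zeta\in Q_k$ and $\boldsymbol\zeta'\in Q_{k-1}$. Then $|\zeta_i-\zeta_i'|\le3\sqrt{h_k}$, and all coordinates lie in $[-1/h_k,1/h_k]$. The spacings of both configurations, and in case (D) their distances to the boundary, are at least $A\sqrt{h_k}$, where $A\to\infty$ as $\eta\to0$.

Let $\Gamma_k$ be the kernel over $J_k$. As $J_k$ is not bad, (\ref{G1}) and (\ref{G2}) show that the matrix $\sqrt{h_k}\,\Gamma_k(\zeta_i,\zeta_j')$ has diagonal entries in $[c-h_k^{1/8},C]$. Its other entries have absolute value at most $Ce^{-c(A-3)^2}+h_k^{1/8}$. Since $h_k\le T\eta^2$, we can fix $\eta$ so that $h_k\le1$ and
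\[
\det\Gamma_k(\boldsymbol\zeta,\boldsymbol\zeta')\ge c_1h_k^{-m/2},\qquad0<c_1<1.
\]
Apply (\ref{CB}) to $\Gamma_{t,s}=\Gamma_n\cdots\Gamma_1$. By Lemma \ref{tn} we may restrict the integrals to the sets $Q_k$. With (\ref{tree}), this gives
\[
\det\Gamma_{t,s}(\bx,\by)\ge c_1^n\prod_{k=1}^nh_k^{-m/2}\prod_{k=1}^{n-1}\min(h_k,h_{k+1})^{m/2}\ge(2^{-m}c_1)^n\ge Z\delta^\kappa,
\]
where $Z=(2^{-m}c_1)^{1+N}$. By (\ref{expN}), $Z$ has all negative moments.
\end{proof}

\section{Smoothness of the density}

From now on
\[
\Sigma=\sigma(t,x,u(t,x)),\qquad B=\partial_ub(t,x,u(t,x)),\qquad H=\partial_u\sigma(t,x,u(t,x)),
\]
where a derivative is taken to be $0$ at points where it does not exist. Under (H1), $u(t,x)$ is bounded in every $\mathbb{D}^{1,p}$, uniformly in $(t,x)$, and
\begin{equation}
D_{s,y}u(t,x)=\Sigma(s,y)\Gamma_{t,s}(x,y)\one_{\{s<t\}}. \label{der}
\end{equation}
Under (H2) it is bounded in every $\mathbb{D}^{k,p}$. These facts are standard; see \cite{PZ,BP,CHN} and \cite[Section 2.4]{Nu}. Their proofs use no regularity in $(t,x)$. Indeed, for the Picard iterates $u_n$, the quantities $a_n(t)=\sup_x\|\,|D^ku_n(t,x)|_{L^2}\|_p^2$ satisfy $a_{n+1}(t)\le C+C\int_0^t(t-r)^{-1/2}a_n(r)dr$, by induction on $k$. Moreover, both sides of (\ref{der}) solve the same linear equation.

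\begin{theorem}\label{points}
Assume (H1), in any of the cases (D), (N), (R). Let $(t_i,x_i)$, $1\le i\le d$, be distinct points of $(0,T]\times\cO$, let $t_*=\min_it_i$, and let $F=(u(t_1,x_1),\dots,u(t_d,x_d))$.

(i) If $(C_{t_*})$ fails, then $u(t_*,\cdot)$ is deterministic and $F$ has no density.

(ii) If $(C_{t_*})$ holds, then $(\det\gamma_F)^{-1}$ has all moments and $F$ has a density. Under (H2), the density is in the Schwartz class.
\end{theorem}

We say that an event depending on $\ep$ has \emph{overwhelming probability} if its complement has probability $O(\ep^p)$ for every $p$. A variable $X\ge0$ has all negative moments if $X\ge\ep^\beta$ with overwhelming probability for some $\beta>0$.

Put $\phi(s,y)=G_{T+1-s}(\frac12,y)>0$. Fix $c_2\in(0,c_0/4]$ such that $\phi(s,y)\le Ce^{-c_2y^2}$. Then fix $\alpha\in(0,1]$ such that
\begin{equation}
\int_{\{\rho<\delta\}}e^{-c_2y^2}dy\le C\delta^\alpha\quad\mbox{for all }\delta>0. \label{alpha}
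\end{equation}

\begin{lemma}\label{noise}
If $(C_{t'})$ holds, then $Q=\int_0^{t'}\int\Sigma^2\phi\,dy\,ds$ has negative moments of all orders.
\end{lemma}

\begin{proof}
Let $\mathcal K=L^2([0,t']\times\cO,\phi\,dx\,dr)$. The semigroup property gives
\begin{equation}
\int\phi(r,x)G_{r-s}(x,y)dx=\phi(s,y). \label{harm}
\end{equation}
Let $\varsigma$ be the first time $r$ at which $\int_0^r\int\Sigma^2\phi=\ep$, or $t'$ if that is earlier. Put $X=G*(\one_{[0,\varsigma]}\Sigma W)$. By (\ref{harm}), the function $(r,x)\mapsto G_{r-s}(x,y)\one_{\{r>s\}}$ has squared $\mathcal K$-norm at most $C\phi(s,y)$. So Burkholder's inequality in $\mathcal K$ gives $E|X|_{\mathcal K}^{2p}\le C\ep^p$.

On $\{Q<\ep\}$ we have $\varsigma=t'$, and hence $|u-\bar u|\le|X|+C\,G*|u-\bar u|$. By (\ref{harm}) and Jensen's inequality, $G_{r-s}$ is a contraction from $L^2(\phi(s,\cdot))$ to $L^2(\phi(r,\cdot))$. Gronwall's lemma gives $|u-\bar u|_{\mathcal K}\le C|X|_{\mathcal K}$. On this event, therefore,
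\[
0<|\sigma(\cdot,\cdot,\bar u)|_{\mathcal K}\le\sqrt\ep+C|X|_{\mathcal K}.
\]
The left side is a constant, so $P(Q<\ep)\le C\ep^p$ for small $\ep$.
\end{proof}

\medskip
A finite signed measure $\nu$ on $\cO$ has \emph{at most $n$ pieces} if $\cO$ is a disjoint union of at most $n$ intervals, possibly single points, on each of which $\nu$ has one sign. Let $\cM(n,\ep)$ be the class of such measures which satisfy $\ep\le|\nu|(\cO)\le1/\ep$ and
\begin{equation}
|\nu|\{\rho<\delta\}+(|\nu|\otimes|\nu|)\{0<|x-x'|<\delta\}\le\delta^\alpha/\ep\quad\mbox{for all }\delta>0. \label{spread}
\end{equation}
Given $n$ and $\kappa$, call a continuous kernel $\Gamma$ \emph{$\ep$-regular} if
\[
\Gamma(x,y)\le\frac1{\ep\rho(y)},\qquad\det\Gamma(\bx,\by)\ge\ep\min\{g(\bx),g(\by)\}^\kappa,
\]
the latter for all $m\le n$ and $\bx,\by\in\Delta_m$. Both this property and membership in $\cM(n,\ep)$ persist when $\ep$ decreases. By Theorem \ref{neg} and Lemma \ref{kernel}(ii), for suitable $\kappa$ the kernel $\Gamma_{t,s}$ is $\ep$-regular with overwhelming probability, uniformly for $t-s\ge\tau$.

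\begin{lemma}\label{remez}
Let $\Gamma$ be $\ep$-regular.

(i) If $\nu\ne0$ has at most $m\le n$ pieces, then $\nu\Gamma$ has at most $m-1$ zeros.

(ii) There are $a\ge1$ and $\ep_0>0$, depending only on $n,\kappa,\alpha$, such that for $\ep\le\ep_0$ and $\nu\in\cM(n,\ep)$,
\[
\big|\{y:\rho(y)\ge\ep,\ |\nu\Gamma(y)|<\ep^a\}\big|\le2n\ep.
\]
\end{lemma}

\begin{proof}
Write $\nu=\sum\pm\nu_k$, where the $\nu_k$ are the nonzero restrictions of $|\nu|$ to the intervals. For any $m$ of them, numbered from left to right, and $\by\in\Delta_m$,
\begin{equation}
\det[\nu_k\Gamma(y_j)]=\int\det\Gamma(\bx,\by)\,\nu_1(dx_1)\cdots\nu_m(dx_m)>0. \label{blocks}
\end{equation}
Taking all of them gives (i).

For (ii), put $\beta=n+1+\kappa(2n+1)/\alpha$ and $A=\beta+2n+2$, and let $\eta_j=\ep^{2A^j}$. Some piece has mass at least $\ep/n\ge\eta_0$. So one of the $n$ ranges $[\eta_{j+1},\eta_j)$, $0\le j<n$, contains the mass of no piece. With $\eta=\eta_j\le\ep^2$, each piece is either \emph{heavy}, of mass at least $\eta$, or \emph{light}, of mass less than $\eta^A$. Let $\nu_1,\dots,\nu_m$ be the heavy pieces, where $m\ge1$, and let $\by\in\Delta_m$ satisfy $g(\by)\ge\ep$.

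The measure $\nu_1\otimes\dots\otimes\nu_m$ has mass at least $\eta^n$. Take $\delta=\eta^{(2n+1)/\alpha}$. By (\ref{spread}), the set $\{g<\delta\}$ has mass at most $2n\ep^{-n}\delta^\alpha\le\eta^n/2$. Hence the determinant (\ref{blocks}) is at least $\frac12\ep\eta^n\delta^\kappa\ge\eta^\beta$. Its entries are at most $\ep^{-3}\le\eta^{-2}$.

Let $v=\sum_{k\le m}\pm\nu_k\Gamma$. Replacing the first row by $(v(y_j))_j$ changes the determinant at most by a sign. Thus $\eta^\beta\le n!\,\eta^{-2(n-1)}\max_j|v(y_j)|$, which gives $\max_j|v(y_j)|\ge\eta^{\beta+2n}$. The light pieces contribute at most $n\eta^A\ep^{-2}\le\frac12\eta^{\beta+2n}$ to $|\nu\Gamma(y_j)|$. Therefore
\[
\max_j|\nu\Gamma(y_j)|\ge\eta^A\ge\ep^a,\qquad a=2A^n.
\]
So the set in (ii) does not contain $m$ points at mutual distances at least $\ep$, and its measure is at most $2n\ep$.
\end{proof}

\begin{lemma}\label{obs}
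Suppose that $(C_{t'})$ holds, and let $t'<t''\le T$ and $n\ge1$. There is $\beta>0$ such that, with overwhelming probability uniformly in $t\in[t'',T]$,
\[
\int_0^{t'}\!\!\int\Sigma(s,y)^2\,\big(\nu\Gamma_{t,s}(y)\big)^2\,dy\,ds\ge\ep^\beta\quad\mbox{for all }\nu\in\cM(n,\ep).
\]
\end{lemma}

\begin{proof}
The set of $s\le t'$ for which $\Gamma_{t,s}$ is not $\ep$-regular has expected measure $O(\ep^p)$ for all $p$. Hence, with overwhelming probability, this set has measure at most $\ep$, and also
\[
Q\ge\ep^{\alpha/8},\qquad\int_0^{t'}\!\!\int\Sigma^4\phi\le\ep^{-\alpha/2}.
\]
Here we used Lemma \ref{noise}. On this event, Lemma \ref{remez}(ii) and (\ref{alpha}) show that for every $\nu\in\cM(n,\ep)$ the set $\{(s,y):|\nu\Gamma_{t,s}(y)|<\ep^a\}$ has $\phi$-measure at most $C\ep^\alpha$. By the Cauchy--Schwarz inequality, this set contributes at most $C\ep^{\alpha/4}$ to $Q$. As $\phi$ is bounded, the integral in the lemma is at least $c\ep^{2a}(\ep^{\alpha/8}-C\ep^{\alpha/4})$. This exceeds $\ep^{2a+1}$ for small $\ep$.
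\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{points}]
If $(C_{t_*})$ fails, then $\bar u$ solves (\ref{spde}) on $[0,t_*]$, and (i) follows from uniqueness.

Suppose that $(C_{t_*})$ holds, and choose $t'<t_*$ for which $(C_{t'})$ holds. Let $t_*=\tau_1<\dots<\tau_l$ be the distinct values of the $t_i$. For a unit vector $\lambda\in\mathbb{R}^d$, define
\[
\nu_k(dy)=\sum_{i:\,t_i=\tau_k}\lambda_i\delta_{x_i}(dy)+\sum_{i:\,t_i>\tau_k}\lambda_i\Gamma_{t_i,\tau_k}(x_i,y)\,dy.
\]
By Lemma \ref{kernel}(iii), the absolutely continuous part of $\nu_k$ has density $\nu_{k+1}\Gamma_{\tau_{k+1},\tau_k}$ for $k<l$. Together with (\ref{der}), the same lemma gives
\begin{equation}
\langle\gamma_F\lambda,\lambda\rangle\ge\int_0^{t'}\!\!\int\Sigma(s,y)^2\big(\nu_1\Gamma_{\tau_1,s}(y)\big)^2dy\,ds. \label{quad}
\end{equation}

Let $n=2d+1$. With overwhelming probability, all the kernels $\Gamma_{\tau_{k+1},\tau_k}$ are $\ep$-regular. By Lemma \ref{remez}(i) they do not increase the number of pieces, while adding an atom increases it by at most two. So each $\nu_k$ has at most $n$ pieces. By Lemma \ref{kernel}(ii),
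\[
|\nu_k|\le\Lambda\Big(\sum_i\delta_{x_i}+e^{-c_2y^2}dy\Big),
\]
where $\Lambda$ has all moments and does not depend on $\lambda$. In view of (\ref{alpha}), with overwhelming probability every $\nu_k$ has total variation at most $1/\ep$ and satisfies (\ref{spread}).

It remains to bound the total variation of $\nu_1$ from below. Some $|\lambda_i|$ is at least $d^{-1/2}$, and atoms at the same time have distinct positions. So $\nu_k\in\cM(n,\ep)$ for some $k$, if $\ep$ is small. If $\nu_{j+1}\in\cM(n,\ep')$ with $\ep'\le\ep$, then Lemma \ref{remez}(ii) gives
\[
|\nu_j|(\cO)\ge\int|\nu_{j+1}\Gamma_{\tau_{j+1},\tau_j}(y)|\,dy\ge(\ep')^a\big(\tfrac12-2n\ep'\big)\ge(\ep')^{a+1}.
\]
Hence, with overwhelming probability, $\nu_1\in\cM(n,\ep^{(a+1)^d})$ for all unit vectors $\lambda$ at once. By (\ref{quad}) and Lemma \ref{obs}, the smallest eigenvalue of $\gamma_F$ is at least $\ep^{\beta(a+1)^d}$ with overwhelming probability. It therefore has all negative moments, and Theorem \ref{crit} applies.
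\end{proof}

\section{Finite-dimensional projections}

In this section we are in case (D) or (N).

\begin{theorem}\label{proj}
Assume (H1). Let $0<t\le T$, let $\mu_1,\dots,\mu_d$ be linearly independent finite signed measures on $\cO$, and let $F^i=\int u(t,x)\mu_i(dx)$. Then $F$ has a density if and only if $(C_t)$ holds. In that case, under (H2), the density is in the Schwartz class.
\end{theorem}

General measures cannot be allowed at two different times. Indeed, if $b=0$ and $\sigma$ vanishes after time $t_1$, then $u(t_2,x)=\int G_{t_2-t_1}(x,y)u(t_1,y)dy$ for $t_2>t_1$.

The necessity of $(C_t)$ follows as before. So assume $(C_t)$, and fix $t'<t''<t$ such that $(C_{t'})$ holds. Convolutions $G*$ now start at time $t''$. Put
\[
\mathcal S=\Big\{\sum\lambda_i\mu_i:|\lambda|=1\Big\},\qquad
\gamma(\mu)=\int_0^t\!\!\int\Sigma(r,z)^2\big(\mu\Gamma_{t,r}(z)\big)^2dz\,dr.
\]
By (\ref{der}), the smallest eigenvalue of $\gamma_F$ is $\min_{\mathcal S}\gamma$.

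The measures in $\mathcal S$ may have infinitely many pieces, so Lemma \ref{obs} does not apply directly. We will show that, when $\gamma(\mu)$ is small, the term $HW$ can be dropped from the linear equation on $[t'',t]$. The first lemma says that $H$ is small where $\Sigma$ is small. For $0<\ep<1$, let
\[
\cE=\{(r,x)\in[t'',t]\times\cO:|\Sigma(r,x)|\ge\ep\},\qquad S_\ep=\int_{t''}^t\!\int H^2\one_{\cE^c}\,dx\,dr.
\]

\begin{lemma}\label{sojourn}
$S_\ep\to0$ almost surely as $\ep\to0$. Under (H2), for every $p$ there is $q$ such that $E[S_\ep^q]\le C\ep^p$.
\end{lemma}

\begin{proof}
For fixed $(r,x)$, the zeros of $\sigma(r,x,\cdot)$ at which the derivative is nonzero form a countable set. By Theorem \ref{points}, $u(r,x)$ has a density for $r\ge t''$. So $H=0$ almost everywhere on $\{\Sigma=0\}$, and the first claim follows by dominated convergence.

Assume (H2), and let $\bx\in\Delta_k$ and $r\in[t'',t]$. For unit $\lambda$, the measure $\sum\lambda_i\delta_{x_i}$ belongs to $\cM(k,\ep')$ whenever $\ep'\le g(\bx)/(2k)$. By Lemma \ref{obs}, the inverse of the smallest eigenvalue of the Malliavin matrix of $(u(r,x_i))_{i\le k}$ has $L^p$ norm at most $Cg(\bx)^{-\beta}$. By Theorem \ref{crit}, the density of this vector is at most $Cg(\bx)^{-\beta_k}$. The constants $C$ and $\beta_k>0$ do not depend on $r$ or $\bx$.

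Consider the deterministic set
\[
I(r,x)=\{z:\ |z|\le\ep^{-1/4},\ |\sigma(r,x,z)|<\ep,\ |\partial_u\sigma(r,x,z)|>\ep^{1/4}\}.
\]
Since $\partial_u^2\sigma$ is bounded, $|\partial_u\sigma|>\ep^{1/4}/2$ throughout any interval of length $c\ep^{1/4}$ which meets $I(r,x)$. The intersection thus has measure at most $4\ep^{3/4}$, and so $|I(r,x)|\le C\ep^{1/4}$.

Let $A_r=\{x:u(r,x)\in I(r,x)\}$. The set $\{\bx\in\Delta_k:g(\bx)<\delta\}$ has measure at most $C\delta$. Integrating the density bound over its complement gives
\[
E\big[(|A_r|^k-C\delta)^+\big]\le C\delta^{-\beta_k}\ep^{k/4}.
\]
Take $\delta=\ep^{1/\beta_k}$. As $|A_r|\le1$, we get $E[|A_r|^{kj}]\le C(\ep^{j/\beta_k}+\ep^{k/4-1})$ for each $j\ge1$. This is $O(\ep^p)$ if we choose first $k$ and then $j$ large. To conclude, note that
\[
H^2\one_{\cE^c}\le\ep^{1/2}+K^2\one_{A_r}(x)+K^2\ep^{1/4}|u(r,x)|.
\]
\end{proof}

\medskip
The next lemma imitates a noise carried by $\cE$ with a drift carried by $\cE$.

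\begin{lemma}\label{control}
Let $\Phi$ be predictable with $|\Phi|\le K'\one_\cE$. There is a predictable field $\psi$, vanishing off $\cE$, such that for all $p\ge2$
\[
\sup_{r,x}\|\psi(r,x)\|_p\le C/\ep,\qquad\sup_{r,x}\|G*(\Phi W)(r,x)-G*\psi(r,x)\|_p\le C\ep^{1/8},
\]
where $C$ depends only on $p,K',T$.
\end{lemma}

\begin{proof}
Let $X=G*(\Phi W)$. Let $R$ be the pathwise solution of $R=G_\ep X-\ep^{-1}G*(\one_\cE R)$, and put $\psi=\ep^{-1}\one_\cE R$. Then $X-G*\psi=R+(X-G_\ep X)$. The eigenfunction expansion of $G$ gives
\[
\|X-G_\ep X\|_p^2\le C\sum_{j\ge1}j^{-2}\min(1,j^2\ep)^2\le C\ep^{1/2}.
\]
So it suffices to prove $\|R(r,x)\|_{2q}\le C\ep^{1/8}$ for all integers $q\ge6$.

We have $R(t'',\cdot)=0$ and
\[
dR=(\partial_x^2R-\ep^{-1}\one_\cE R)\,dr+\int G_\ep(x,z)\Phi(r,z)W(dr,dz).
\]
The noise is smooth in $x$ and satisfies the boundary conditions, so $R$ is a strong solution with all moments and It\^o's formula applies to $\int R^{2q}dx$. With $v=R^q$, the drift of this integral is
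\begin{multline*}
-\frac{2(2q-1)}q\int|\partial_xv|^2-\frac{2q}\ep\int\one_\cE v^2\\
+q(2q-1)\iint R(r,x)^{2q-2}G_\ep(x,z)^2\Phi(r,z)^2\,dz\,dx.
\end{multline*}
We use $G_\ep^2\le C\ep^{-1/2}G_\ep$ and Young's inequality
\[
C\ep^{-1/2}R^{2q-2}\le\theta\ep^{-1}v^2+C_\theta\ep^{q/2-1},\qquad\theta>0.
\]
We also use $v(x)^2\le2v(z)^2+2(v(x)-v(z))^2$ and
\[
\iint G_\ep(x,z)(v(x)-v(z))^2dz\,dx\le C\ep\int|\partial_xv|^2,
\]
which follows from (\ref{G1}). As $\Phi$ vanishes off $\cE$, the last term of the drift is at most
\[
C_\theta\ep^{q/2-1}+2\theta\ep^{-1}\int\one_\cE v^2+C\theta\int|\partial_xv|^2.
\]
For small $\theta$, the negative terms absorb the two integrals. Hence
\[
E\int R(r,x)^{2q}dx\le C\ep^{q/2-1}.
\]

Now write the mild equation for $R(r,x)$ starting from the time $\max(t'',r-\ep)$. The stochastic integral has norm at most $C\ep^{1/4}$. For the other two terms, use $|G_hf|_{L^\infty}\le Ch^{-1/(4q)}|f|_{L^{2q}}$. The result is $\|R(r,x)\|_{2q}\le C\ep^{1/4-3/(4q)}\le C\ep^{1/8}$.
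\end{proof}

\medskip
Let $\Gamma^0$ be the kernel obtained by replacing $H$ with $0$, and for $\mu\in\mathcal S$ put $\nu_\mu(dy)=\mu\Gamma^0_{t,t''}(y)\,dy$. We use the following result of Angenent \cite[Theorem C]{An}. Let $w$ be a nonzero bounded solution of $\partial_rw=\partial_y^2w+Vw$ on $[0,1]$, with $V\in L^\infty$ and Dirichlet or Neumann conditions. Then, after the initial time, the number of zeros of $w(r,\cdot)$ in $[0,1]$ is finite and nonincreasing. It decreases strictly across each time at which there is a multiple zero.

\begin{lemma}\label{zeros}
There are deterministic $n$ and $\ep_1>0$ such that $\nu_\mu\in\cM(n,\ep_1)$ for all $\mu\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $h=t-t''$. The function $w(r,y)=\mu\Gamma^0_{t,t-r}(y)$ solves
\[
w(r,\cdot)=\mu G_r+\int_0^rG_{r-r'}\big[V(r',\cdot)w(r',\cdot)\big]dr',
\]
with $V(r,y)=B(t-r,y)$. Consider all pairs $(V,\mu)$ with $|V|\le K$ and $\mu\in\mathcal S$. They form a compact metrizable set if the $V$'s carry the weak* topology. We have $|w(r,\cdot)|\le e^{Kr}|\mu|G_r$. For $r$ bounded away from $0$, parabolic regularity bounds $w$ and $\partial_yw$ in a H\"older norm, uniformly in $(V,\mu)$. We can therefore pass to the limit in the equation along subsequences. By uniqueness, $(V,\mu)\mapsto w(r,\cdot)\in C^1[0,1]$ is continuous for each $r>0$.

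Fix $(V,\mu)$. Since $\mu\ne0$, the function $w(r,\cdot)$ is nonzero for small $r$. By Angenent's theorem, $w(h,\cdot)\neq0$, and at some time $r\in(0,h)$ all zeros of $w(r,\cdot)$ are simple. For nearby pairs the number of zeros at time $r$ is no larger, and the same bound then holds at time $h$. By compactness, the number of zeros of $w(h,\cdot)$ is bounded over all pairs. For the same reason, $\sup|w(h,\cdot)|$ is bounded above and $\int|w(h,y)|dy$ is bounded below by a positive constant. These bounds give the lemma.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{proj}]
For $s\le t'$ and $y\in\cO$, define
\[
\Theta(s,y)=\sup\big\{|\mu\Gamma_{t,s}(y)-\nu_\mu\Gamma_{t'',s}(y)|:\ \mu\in\mathcal S,\ \gamma(\mu)<\ep^6\big\},
\]
with $\sup\emptyset=0$. We claim that for all $p\ge2$, uniformly in $(s,y)$,
\begin{equation}
\|\Theta(s,y)\|_p\le C\big(\ep^{1/8}+\|S_\ep^{1/10}\|_{2p}\big). \label{theta}
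\end{equation}

Fix $(s,y)$. Let $\Lambda=1+2\Lambda_{t'',s}$ and $f=\Gamma_{t'',s}(\cdot,y)/\Lambda$. Then $f$ is $\cF_{t''}$-measurable and $|f|\le1$. The field $Y(r,\cdot)=\Gamma^0_{r,t''}f$ is predictable and bounded by $e^{KT}$. Take $\psi$ from Lemma \ref{control} with $\Phi=\one_\cE HY$, and put
\[
\widetilde Y(r,\cdot)=\Gamma_{r,t''}f-\int_{t''}^r\Gamma_{r,r'}\psi(r',\cdot)\,dr'.
\]
By the stochastic Fubini theorem, $\widetilde Y=G_{r-t''}f-G*\psi+G*(\widetilde YM)$. On the other hand, $Y=G_{r-t''}f-G*(HYW)+G*(YM)$. Thus
\[
\widetilde Y-Y=\big[G*(\Phi W)-G*\psi\big]+G*(\one_{\cE^c}HYW)+G*\big((\widetilde Y-Y)M\big).
\]
Since $G^{5/2}$ is integrable in space and time, H\"older's inequality bounds the quadratic variation of the middle term by $CS_\ep^{1/5}$. So Lemma \ref{control} and (\ref{gron}) give
\begin{equation}
\sup_x\|(\widetilde Y-Y)(t,x)\|_p\le C\big(\ep^{1/8}+\|S_\ep^{1/10}\|_p\big). \label{close}
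\end{equation}
By Lemma \ref{kernel}(iii), almost surely for all $\mu\in\mathcal S$,
\[
\frac{\mu\Gamma_{t,s}(y)-\nu_\mu\Gamma_{t'',s}(y)}\Lambda=\int(\widetilde Y-Y)(t,x)\mu(dx)+\int_{t''}^t\!\int\mu\Gamma_{t,r}(z)\,\psi(r,z)\,dz\,dr.
\]
We have $|\Sigma|\ge\ep$ wherever $\psi\ne0$. Hence the last integral is at most $\ep^{-1}\gamma(\mu)^{1/2}|\psi|_{L^2}$ in absolute value, and so
\[
\Theta(s,y)\le\Lambda\Big(\sum_i\int|\widetilde Y-Y|(t,x)\,|\mu_i|(dx)+\ep^2|\psi|_{L^2}\Big).
\]
Now (\ref{theta}) follows from (\ref{close}), Lemma \ref{control} and H\"older's inequality.

Let $|\cdot|_0$ be the norm of $L^2([0,t']\times\cO)$, and let
\[
\Xi=\min_{\mu\in\mathcal S}\big|\Sigma\cdot\nu_\mu\Gamma_{t'',\cdot}\big|_0.
\]
By Lemmas \ref{obs} and \ref{zeros}, $\Xi$ has all negative moments. If $\gamma(\mu)<\ep^6$ for some $\mu\in\mathcal S$, then $\Xi\le\ep^3+|\Sigma\Theta|_0$. Therefore, by H\"older's inequality and (\ref{theta}), for every $q\ge1$,
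\[
P\Big(\min_{\mathcal S}\gamma<\ep^6\Big)\le E\Big[\Xi^{-q}\big(\ep^3+|\Sigma\Theta|_0\big)^q\Big]\le C\big(\ep^{1/8}+\|S_\ep^{1/10}\|_{8q}\big)^q.
\]
Recall that $S_\ep\le K^2T$. By Lemma \ref{sojourn}, the right side tends to $0$ with $\ep$, so $\det\gamma_F>0$ almost surely. Under (H2), the same lemma shows that the right side is $O(\ep^p)$ for any given $p$, once $q$ is large. Then $(\det\gamma_F)^{-1}$ has all moments. The components of $F$ inherit the Sobolev bounds of $u$, and Theorem \ref{crit} gives both conclusions.
\end{proof}

\end{document}
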